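# A short proof that the alternating groups are recognizable by spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gorshkov's theorem that $A_n$, for $n\ge5$ and $n\ne6,10$, is the only finite group with its set of element orders. The proof uses no earlier recognition theorem, not even for small $n$.

## 1. Introduction

All groups are finite. The *spectrum* $\omega(G)$ is the set of element orders of $G$.

**Theorem** (Gorshkov [Go]). *Let $n\ge5$ and $n\ne6,10$. If $\omega(G)=\omega(A_n)$, then $G\cong A_n$.*

Both exceptions are necessary [BS, Ma].

### Previous work

Gorshkov's note contributes an induction on $n$ through the centralizer of an element of large prime order. It rests on three earlier results, which together occupy about 65 journal pages:

1. Vakula's theorem [Va] that, for $n>21$, the group $G$ has a chief factor $A_k$ with no prime in $(k,n]$.
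2. The theorem of Zavarnitsine and Mazurov [ZM] that every proper cover of an alternating or symmetric group of degree at least 5 has a new element order.
3. The recognition of $A_n$ for $n=p,p+1,p+2$ with $p$ prime, and for $n=16,22$ [KM, Z1, SJ].

Gorshkov and Staroletov [GS] later reproved and strengthened the first result. They use a Hall–Higman theorem, primitive prime divisors, explicit prime estimates and tables of prime gaps. I know of no other proof of the Theorem, and the recent account [GSV] refers to [Go] for it.

### What is new

We keep Gorshkov's induction and dispense with all three results.

- We run the induction *before* identifying the simple factor. It puts a large alternating group inside a centralizer, and this rules out the classical groups at once (Lemma 7).
- Two elementary lemmas replace the theorem on covers. In odd characteristic we add the norm maps of two cycles (Lemma 3). In characteristic 2 we use an involution that inverts a cycle (Lemma 4).
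- One structure lemma serves all degrees $n\le23$ (Lemma 8), so no infinite family of degrees needs separate treatment.

The novelty claimed is in the proofs. Lemma 4 is a special case of the theorem of [ZM], and as I recall that paper also works with fixed vectors of cycles. Other borrowed ideas are credited where they occur, and are proved again. Like the earlier proof, ours uses the classification of finite simple groups and tables of small simple groups.

### What is quoted

We use textbook group theory. This includes Thompson's theorem that a group with a fixed-point-free automorphism of prime order is nilpotent, and the fact that a Frobenius complement of odd prime power order is cyclic. We also use the solvability of $\operatorname{Out}S$ for simple $S$, three standard facts on classical groups (stated in Lemma 7), and the following.

**(Q1)** [Hi] A solvable group whose elements all have prime power order has at most two prime divisors.

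**(Q2)** [SNN, §1] The interval $(x/2,x]$ contains at least $3,4,6,11,12,14$ primes when $x\ge17,29,47,101,107,149$, respectively. For $x\ge25$ there is a prime in $(x,6x/5)$ [Na].

**(Q3)** [VV2, Table 4] Call a set of prime divisors of $|H|$ a *coclique* of $H$ if no product of two distinct members lies in $\omega(H)$. A coclique of a simple exceptional group of Lie type has at most 8 elements, except in $E_8(q)$, where it has at most 12.

**(Q4)** The simple groups with all prime divisors below 1000 are listed in [Z2]. We read off the groups with largest prime divisor at most 17, and the following facts about a nonabelian simple group $S$.

- (a) If all prime divisors of $|S|$ are at most 23, then $\operatorname{Out}S$ is a $\{2,3\}$-group.
- (b) Let $19\le n\le100$. Suppose that $S$ is not alternating, that all prime divisors of $|S|$ are at most $n$, and that three of the four largest primes up to $n$ divide $|S|$. Then $S$ is ${}^2E_6(2)$ or $Fi_{23}$ with $n\le28$, or $Fi_{24}'$ with $n=29,30$, or $J_4$ or $U_3(37)$ with $43\le n\le46$. The same list appears in [GS, §4].
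- (c) The order of $E_8(q)$ has a prime divisor at least 331.

Notation, element orders and subgroups of individual simple groups follow the Atlas [At]. We write $\mathrm{Sym}_k$ for the symmetric group.

## 2. Arithmetic

The *weight* $w(m)$ is the sum of the maximal prime powers dividing $m$, plus 2 if $m$ is even. It is additive on coprime numbers. An even permutation of even order has at least two cycles of even length, so
$$m\in\omega(A_n)\iff w(m)\le n .$$

**Lemma 1.**

- (a) *The interval $(n/2,n-11]$ contains at least two primes if $n\ge47$, and at least eight if $n\ge101$.*
- (b) *Every integer $j\ge7$ is the weight of an odd number. If $n\ge5$ and $\omega(A_k)\subseteq\omega(A_n)$, then $k\le n$.*
- (c) *For $k\ge26$ there is a prime in $(k/3,k/2]$.*

*Proof.* (a) Eleven consecutive integers greater than 3 include at most four primes, so (Q2) suffices unless $101\le n\le106$. In that range use the eight primes from 59 to 89.

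(b) For $j=7,\dots,17$ take $7,15,9,21,11,35,13,33,105,39,17$. For $j\ge18$ there is a prime $r\in(j/2,j-7]$: use (a), or one of $11,13,17,23,29$. By induction, multiply $r$ by an odd number of weight $j-r<r$. Since also $w(4)=6$, some number has weight $n+1$, which gives the second assertion.

(c) Use (Q2) if $k\ge75$, and one of $13,19,29$ otherwise. ∎

## 3. Modules

For an element $y$ of order $b$ put $\nu_y=1+y+\dots+y^{b-1}$. The next lemma is standard, and its use with Frobenius groups is due to Mazurov.

**Lemma 2.** *Let $V$ be an abelian normal subgroup of $H$ of squarefree exponent $d$, and let $y\in H/V$ have order $b$. If $\nu_y$ is nonzero on the Sylow $t$-subgroup of $V$ for every prime $t\mid d$, then $bd\in\omega(H)$.*

*On a module in characteristic $t$, the map $\nu_y$ is nonzero in each of these cases:*

- (i) *$t\nmid b$ and $y$ fixes a nonzero vector;*
- (ii) *$\langle y\rangle$ is the complement of a Frobenius group whose kernel is an abelian $t'$-group acting nontrivially.*

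*Proof.* Let $\hat y$ be a preimage of $y$. For $v\in V$ we have $(v\hat y)^b=\nu_y(v)\hat y^b$. Choose each primary component of $v$ so that the same component of this element is nontrivial. Then $v\hat y$ has order $bd$.

Case (i) is clear. In case (ii), extend scalars and take an eigenvector of the kernel with nontrivial character. Its images under $1,y,\dots,y^{b-1}$ belong to distinct characters, so their sum is nonzero. ∎

**Lemma 3.** *Let $l\ge7$ be odd and let $k\ge l+4$. An $l$-cycle fixes a nonzero vector in every nonzero $A_k$-module $V$ over a field of odd characteristic.*

*Proof.* An $l$-cycle commutes with a transposition, so inducing to $\mathrm{Sym}_k$ just doubles its fixed space. We may therefore assume that $V$ is a $\mathrm{Sym}_k$-module. Suppose that $l$-cycles fix no nonzero vector. Then $\nu_x=0$ on $V$ for every $l$-cycle $x$.

Double transpositions generate $A_k$, so they act nontrivially. Hence two disjoint transpositions have a nonzero joint eigenspace with signs $+,-$. This eigenspace is a $\mathrm{Sym}_{k-4}$-module and $k-4\ge l$, so the same argument applies to it. We get four disjoint transpositions having a nonzero joint eigenspace with signs $+,+,-,-$.

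Put $h=(l+1)/2$. Adding further transpositions and renumbering the points, we obtain a nonzero joint eigenspace of
$$\tau_i=(2i-1,\,2i),\qquad 1\le i\le h,$$
with signs $\varepsilon_i=1$ for $i\le a$ and $\varepsilon_i=-1$ for $i>a$, where $2\le a\le h-2$. Let $e=\prod_i(1+\varepsilon_i\tau_i)/2$ be the projection onto it. Since $\tau_ie=e\tau_i=\varepsilon_ie$,
$$g\tau_ig^{-1}=\tau_j\ \text{ and }\ \varepsilon_i\ne\varepsilon_j\quad\Longrightarrow\quad ege=eg^{-1}e=0. \tag{1}$$

Let $c=(1,2,\dots,2h)$. Composing from right to left, consider the two $l$-cycles
$$x=(1,2,\dots,2h-1)=c\tau_h,\qquad y=(2,3,\dots,2h)=\tau_1c .$$
Let $1\le j\le h-2$. The element $x^{2j}$ conjugates $\tau_i$ to $\tau_{i+j}$ whenever $i+j\le h-1$. For $i=\max(1,a+1-j)$ we have $i\le a<i+j\le h-1$, so (1) gives $ex^{\pm2j}e=0$. The same argument with $\tau_2,\dots,\tau_h$ gives $ey^{\pm2j}e=0$.

The exponents $\pm2j$ cover all residues modulo $l$ except $0$ and $\pm1$. As $\varepsilon_h=-1$ and $\varepsilon_1=1$, we are left with
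$$0=e\nu_xe=e-e(c+c^{-1})e,\qquad 0=e\nu_ye=e+e(c+c^{-1})e .$$
Adding gives $2e=0$, a contradiction. ∎

**Lemma 4.** *Let $V\ne1$ be an elementary abelian normal 2-subgroup of $H$, with $H/V\cong A_k$ and $k\ge5$. Then $w(m)>k$ for some $m\in\omega(H)$.*

*Proof.* Define $l(k)$ by the table below. Put $f(k)=1$ for $k\le3$, and $f(k)=l(k)f(k-l(k))$ for $k\ge5$. Note that $k-l(k)$ is never 4.

| $k$ | 5 | 6–8 | 9–11 | 12 | 13–15 | 16, 17 | 18–25 | $\ge26$ |
|---|---|---|---|---|---|---|---|---|
| $l(k)$ | 3 | 5 | 3 | 9 | 7 | 9 | 11 | largest prime $\le k/2$ |

All prime divisors of $f(k)$ are at most $\max(11,k/2)$. The number $l=l(k)$ is coprime to $f(k-l)$. For $k\le25$ this is read from the table. For $k\ge26$ it holds because $l>\max(11,(k-l)/2)$ by Lemma 1(c).

We show by induction on $k\neq4$ that $m$ exists with odd part dividing $f(k)$. For $k\le3$ take $m=2$. For $k\ge5$ define $a$ by $2^a+2\le k<2^{a+1}+2$, so that $l\le2^a+1$ by the table. Let $y\in A_k$ have cycle type $(2^a,2)$, and let $z$ be the involution in $\langle y\rangle$. Then $z$ moves at least $l-1$ points and fixes at least one, so it inverts some $l$-cycle $x$.

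Suppose that $C_V(x)=1$. Over an algebraic closure, $z$ interchanges the eigenspaces of $x$ in pairs. Hence $z-1=(y-1)^{2^{a-1}}$ has rank $\frac12\dim V$, which forces every Jordan block of $y$ to have size $2^a$. Thus $\nu_y=(y-1)^{2^a-1}\ne0$. By Lemma 2 we can take $m=2^{a+1}$.

Suppose that $C_V(x)\ne1$, and lift $x$ to an element $\hat x$ of order $l$. By coprime action, $C_H(\hat x)$ contains an extension of $C_V(x)$ by $A_{k-l}$. By induction this has an element of order $m'$ with $w(m')>k-l$ and with odd part dividing $f(k-l)$. Then $m'$ is coprime to $l$, and we take $m=lm'$. ∎

## 4. The inductive step

From now on $\omega(G)=\omega(A_n)$, where $n\ge5$ and $n\ne6,10$, and the Theorem holds for smaller degrees. A number is *forbidden* if its weight exceeds $n$. Let $p$ be the largest prime up to $n$, and let $\rho$ be the set of primes in $(n/2,n]$. This set is a coclique of $G$. Call $r\in\rho$ *admissible* if $n-r\ge5$ and $n-r\ne6,10$. An admissible prime is at least 7.

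The first paragraph of the next proof is Gorshkov's argument [Go].

**Lemma 5.** *Let $K\trianglelefteq G$ and $\bar G=G/K$. Let $r$ be admissible, with $r^2\nmid|G|$ and $r\nmid|K|$, and let $g\in G$ have order $r$. Suppose that $K$ is solvable or that $C_{\bar G}(\bar g)\ne\langle\bar g\rangle$. Then:*

- (a) *$C_{\bar G}(\bar g)\cong C_r\times A_{n-r}$;*
- (b) *if $\bar G$ is $A_k$ or $\mathrm{Sym}_k$ for some $k$, then $G\cong A_n$.*

*Proof.* By Schur–Zassenhaus, $C_G(g)=\langle g\rangle\times M$ for an $r'$-group $M$. All subgroups of order $r$ are conjugate. So for $m$ prime to $r$,
$$m\in\omega(M)\iff rm\in\omega(G)\iff w(m)\le n-r .$$
As $n-r<r$, this says that $\omega(M)=\omega(A_{n-r})$. By induction, $M\cong A_{n-r}$.

By coprime action, $C_{\bar G}(\bar g)$ is the image of $C_G(g)$. Either hypothesis therefore gives $M\not\le K$. As $M$ is simple, $C_K(g)=M\cap K=1$, and (a) follows.

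In (b) we have $k\le n$ by Lemma 1(b), so $\bar g$ is an $r$-cycle. Its centralizer is $C_r\times A_{k-r}$ or $C_r\times\mathrm{Sym}_{k-r}$, and (a) forces $\bar G=A_n$. By Thompson's theorem $K$ is nilpotent. If $K\ne1$, then $G$ has an elementary abelian chief factor $K/L$, and $\bar g$ fixes no nonzero vector in it. This contradicts Lemma 3 if $|K/L|$ is odd. If $|K/L|$ is even, Lemma 4 gives a forbidden order in $G/L$. ∎

## 5. Degrees $n\ge24$

The next lemma is [GS, §2], and goes back to Vasil'ev.

**Lemma 6.** *Some chief factor $S$ of $G$ is nonabelian simple and has order divisible by a prime in $\rho$. If a coclique $\tau$ of $G$ has at least three elements and contains a divisor of $|S|$, then at most one prime in $\tau$ divides $|G|/|S|$.*

*Proof.* Fix a chief series. If we choose one prime divisor of each factor, then $G$ has a solvable subgroup of order divisible by all the chosen primes. To see this, let $P$ be the chosen Sylow subgroup of the lowest term $X$, and take a suitable solvable subgroup of $G/X$ by induction. By the Frattini argument it is the image of a subgroup $H\le N_G(P)$. If $H$ is minimal, then $H\cap X\le\Phi(H)$, so $H$ is solvable and $PH$ is as required.

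By Hall's theorem and (Q1), three distinct primes chosen from three distinct factors cannot form a coclique. Since $|\rho|\ge3$, some factor $S$ has order divisible by two primes of $\rho$. A chief factor whose order is divisible by two primes of a coclique must be nonabelian simple.

Suppose that two primes in $\tau$ divide $|G|/|S|$. Every prime in $\tau$ divides $|S|$ or $|G|/|S|$, so we can choose distinct $a,b,c\in\tau$ with $a,b$ dividing $|G|/|S|$ and $c$ dividing $|S|$. By the previous paragraph, $a$ and $b$ divide the order of a single factor $T$ other than $S$, and $T$ is nonabelian simple. Outer automorphism groups of simple groups are solvable, so the higher of $S,T$ is a section of the centralizer of the lower. Hence $ac\in\omega(G)$, a contradiction. ∎

Put $K=C_G(S)$. Then $\bar G=G/K$ is almost simple with socle $S$.

**Lemma 7.** *The group $S$ is alternating, say $S=A_k$, and $k\ge23$ if $n\le30$.*

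*Proof.* For $n\le100$ we follow [GS, §4]. The four largest primes up to $n$ form a coclique. So by Lemma 6, $S$ is alternating or is listed in (Q4)(b). The groups $J_4$ and $U_3(37)$ have orders prime to $17\cdot41$, and the coclique $\{17,41,43\}$ excludes them.

Let $n\le30$, and suppose that one of $19,23$ does not divide $|S|$. Then the other does. Put $\{a,b\}=\{11,13\}$ if $n\le29$, and $\{a,b\}=\{13,17\}$ if $n=30$. The cocliques $\{a,19,23\}$ and $\{b,19,23\}$ show that $ab$ is prime to $|G|/|S|$. As $a+b\le n$, we get $ab\in\omega(S)$. This excludes ${}^2E_6(2)$, $Fi_{23}$, $Fi_{24}'$, and $A_k$ with $k<23$.

Now let $n\ge101$. Then $S$ has a coclique of at least $|\rho|-1\ge10$ primes, all above 50. So $S$ is not sporadic. By (Q3) the only possible exceptional group is $E_8(q)$. But then $n\ge331$ and $|\rho|-1\ge13$, again contradicting (Q3).

Suppose finally that $S$ is classical over $\mathbb F_q$, with natural module of dimension $D$. For an odd prime $r\nmid q$ dividing $|S|$, let $e(r)$ be the order of $q$ modulo $r$, or of $-q$ in the unitary case. Put $d(r)=e(r)$ in the linear and unitary cases, and $d(r)=\operatorname{lcm}(2,e(r))$ otherwise. The following facts are standard [BG, Ch. 3], [VV1, §2]. In the linear case "isometry" means invertible linear map.

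- If $r\ne s$, and $e(r)=e(s)$ or $d(r)+d(s)\le D-2$, then $rs\in\omega(S)$.
- We have $d(r)\le D$. In the orthogonal case, equality holds for at most one value of $e(r)$.
- If $d(r)>D/2$, then the Sylow $r$-subgroups are cyclic. An isometry of order $r$ then has a fixed space of dimension $D-d(r)$. Its centralizer in the isometry group is the direct product of a cyclic group and the isometry group of that space.

By Lemmas 1(a) and 6, there are six primes $r_1,\dots,r_6\in(n/2,n-11]$ dividing neither $q$ nor $|G|/|S|$. They form a coclique, so the values $e(r_i)$ are distinct. Order the primes so that $d_i=d(r_i)$ is nondecreasing. Either the $d_i$ are distinct, or they are even and each value occurs at most twice. In both cases $d_{i+2}\ge d_i+2$.

We have $d_3>D/2$, since otherwise $d_1+d_3\le D-2$. So $r=r_3$ has cyclic Sylow subgroups in $G$, and $r^2\nmid|G|$ because $r^2$ is forbidden. Also $D-d_3\ge2$. In the orthogonal case $d_5<D$, so $D-d_3\ge3$. Hence an element $\bar g\in S$ of order $r$ centralizes a nontrivial unipotent element of $S$.

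By Lemma 5(a), $C_S(\bar g)$ is a normal subgroup of $C_r\times A_{n-r}$ properly containing $C_r$. It therefore has the composition factor $A_{n-r}$, where $n-r\ge11$. But by the third fact, all its nonabelian composition factors are classical groups. This is a contradiction. ∎

**Proof of the Theorem for $n\ge24$.** Unless $n\in\{27,29,39\}$, the two smallest primes in $\rho$ are admissible. For $n\ge47$ this is Lemma 1(a). For smaller $n$ the two primes are:

| $n$ | 24, 25 | 26–33 | 34–37 | 38–45 | 46 |
|---|---|---|---|---|---|
| primes | 13, 17 | 17, 19 | 19, 23 | 23, 29 | 29, 31 |

Let $r$ be the first of the two that does not divide $|K|$. It exists by Lemma 6.

For $n=27,29,39$ take the admissible prime $r=19,17,23$, and put $s=11,13,17$, respectively. Suppose that $K$ has a Sylow $r$-subgroup $R\ne1$. Then $k\ge p\ge2s$ by Lemma 6. Since $N_G(R)$ maps onto $\bar G$, its Sylow $s$-subgroups are noncyclic. So some element of order $s$ centralizes a nontrivial element of $R$. But $rs$ is forbidden. Thus $r\nmid|K|$ here too.

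In all cases $k\ge r+4$. For $n\le30$ we have $r\le19$ and $k\ge23$. For $n\ge31$, at least three primes of $\rho$ do not divide $|K|$, and $r$ is the least of them. Also $k\le n<2r$. So $r^2\nmid|G|$ and an $r$-cycle is not self-centralizing in $\bar G$. Lemma 5(b) gives $G\cong A_n$. ∎

## 6. Degrees $n\le23$

Here $n-p\le2$, except that $n-p=3$ for $n=16,22$. Let $\sigma$ be the set of primes below $p$, with 3 removed if $n=16,22$. Then $tp$ is forbidden for every $t\in\sigma$, and in particular for $t=2$. Put $K=O_{p'}(G)$ and $\bar G=G/K$. The next lemma is in the spirit of the Gruenberg–Kegel theorem.

**Lemma 8.**

- (a) *$K$ is solvable, and a Hall $\sigma$-subgroup $Q$ of $K$ is nilpotent.*
- (b) *The odd prime divisors of $|Q|$ have sum at most $n-4$.*
- (c) *$\bar G$ is almost simple. Its socle $S$ has order divisible by $p$, and $\bar G/S$ is a $\{2,3\}$-group.*
- (d) *Let $F\le\bar G$ be a Frobenius group with abelian kernel $A$ and cyclic complement of order $b$. If $n=16,22$, assume that $3\nmid|F|$. Then $bd\in\omega(G)$ for every squarefree divisor $d$ of $|Q|$ prime to $|A|$.*

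*Proof.* (a) Suppose that $T\times\dots\times T$ is a nonabelian chief factor of $G$ inside $K$. By (Q4)(a), $p\nmid|\operatorname{Aut}T|$. So an element of order $p$ centralizes a direct factor, or a diagonal subgroup of $p$ factors. This gives the forbidden order $2p$. Hence $K$ is solvable.

Put $N=N_G(Q)$. Then $G=KN$ and $|G:N|$ is a power of 3, so $2p$ divides $|N|$. Elements of order $p$ in $N$ act on $Q$ without fixed points, so $Q$ is nilpotent. For each prime $t$ dividing $|Q|$, write $Q_t$ for its Sylow $t$-subgroup and put $V_t=Q_t/\Phi(Q_t)$.

(b) Let $z\in N$ be an involution and let $t$ be odd. If $C_{Q_t}(z)=1$, then $z$ inverts $Q_t$. Its image in $N/C_N(Q_t)$ is then a central involution, which gives the order $2p$. So $z$ centralizes an element of order $t$ in every such $Q_t$. Thus $2\prod t\in\omega(G)$, and this number has weight $4+\sum t$.

(c) Let $S$ be a minimal normal subgroup of $\bar G$. Its order is divisible by $p$. Suppose that $S$ is abelian.

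If $Q\ne1$, a Sylow $p$-subgroup of $N$ acts on $Q$ as a Frobenius complement. So it is cyclic, and therefore has order $p$. Since $O_{p'}(\bar G)=1$, we get $C_{\bar G}(S)=S$, and $|\bar G|$ divides $p(p-1)$. The following primes must then divide $|Q|$, contrary to (b). For $n=9$ we use $9\in\omega(G)$.

| $n$ | 5 | 7, 8 | 9 | 11, 12 | 13–22 | 23 |
|---|---|---|---|---|---|---|
| primes | 3 | 5 | 3, 5 | 3, 7 | 5, 7, 11 | 5, 7, 13 |

If $Q=1$, then $C_G(S)$ is a $\sigma'$-group. An involution inverts $S$, so its image is central in $G/C_G(S)$. Hence $2m\in\omega(G)$ for every odd $\sigma$-number $m\in\omega(G)$. This fails for the following $m$.

| $n$ | 5 | 7, 8 | 9, 11, 12 | 13–15 | 16–19 | 20–23 |
|---|---|---|---|---|---|---|
| $m$ | 3 | 5 | 9 | 35 | 55 | 91 |

So the socle of $\bar G$ is a direct product of nonabelian simple groups, each of order divisible by $2p$. There is only one factor, since $2p$ is forbidden. Now apply (Q4)(a).

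(d) The kernel of $N/Q\to\bar G$ is a 3-group, and is trivial unless $n=16,22$. So $F$ lifts to $N/Q$ by Schur–Zassenhaus. The group $C_N(V_t)$ is a normal $p'$-subgroup of $N$, so it lies in $K$. Thus the lift of $F$ is faithful on each $V_t$, and Lemma 2(ii) applies. ∎

By (c), an element order of $G$ that is prime to $6|K|$ lies in $\omega(S)$. A prime $t\ge5$ divides $|K|$ if and only if it divides $|Q|$, and $Q=K$ unless $n=16,22$. We shall apply (d) to the Frobenius groups
$$2^2{:}3,\ 3^2{:}4\le A_6,\qquad 7{:}6\le\mathrm{Sym}_7,\qquad 2^3{:}7\le A_8,\qquad 11{:}5,\ 3^2{:}8\le M_{11}\le A_{11}.$$

**Lemma 9.** *The group $S$ is alternating.*

*Proof.* Suppose not. The largest prime divisor of $|S|$ is $p$, and we take the candidates from [Z2, Table 1].

*Case $p=5$.* The only candidate is $U_4(2)$, which has the forbidden order 4.

*Case $p=7$.* The groups $U_3(3)$, $U_3(5)$, $U_4(3)$, $L_2(49)$, $S_4(7)$, $S_6(2)$, $O_8^+(2)$ and $J_2$ have the forbidden order 8. There remain $L_2(7)$, $L_2(8)$ and $L_3(4)$.

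For the first two, $5$ divides $|K|$, so (b) gives $n=9$ and $3\nmid|K|$. Then $9\in\omega(\bar G)$, so $S=L_2(8)$. Its subgroup $2^3{:}7$ gives the forbidden order 35.

If $S=L_3(4)$, then $\bar G=S$, because every larger subgroup of $\operatorname{Aut}S$ has an element of order 8 or 21. Since $S\ge A_6\ge3^2{:}4$, and 8 and 20 are forbidden, $K$ is a 3-group. Now $10\notin\omega(S)$ gives $n\le8$, and $6\notin\omega(S)$ gives $K\ne1$. Then $2^2{:}3$ gives the forbidden order 9.

*Case $p=11$.* The groups $U_5(2)$ and $U_6(2)$ have the forbidden order 18. There remain $L_2(11)$, $M_{11}$, $M_{12}$, $M_{22}$, $HS$ and $McL$. Each contains $11{:}5$, so $5d\in\omega(G)$, where $d$ is the product of the primes dividing $|K|$. In particular $5\nmid d$.

For the first five groups $9\notin\omega(\bar G)$, so $3\mid d$ and hence $7\nmid d$. For $McL$, the subgroup $2^3{:}7$ gives $7\nmid d$. As $35\notin\omega(S)$, it follows that $n=11$. Now 30 is forbidden. This excludes $McL$ and $\bar G=HS.2$, and forces $d=3$. So $\bar G$ has elements of orders 14 and 20, but none of the remaining groups has both.

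*Case $p=13,17$.* We claim that 35 or 55 lies in $\omega(S)$. If 11 divides $|K|$, then 5 and 7 do not, by (b), and $35\in\omega(S)$. Otherwise 11 divides $|S|$, so $S$ is $L_5(3)$, $L_6(3)$, $Suz$, $Fi_{22}$ or $O_{10}^-(2)$. Each contains $M_{11}$, and $11{:}5$ gives $5\nmid|K|$. If $n\ge16$, then $55\in\omega(S)$. If $n\le15$, then $3^2{:}8$ gives $7\nmid|K|$, and $35\in\omega(S)$. This proves the claim.

Apart from $O_{10}^-(2)$, the candidates of order divisible by 35 or 55 are excluded as follows. The orders in the first two rows come from cyclic tori.

| Groups | Obstruction |
|---|---|
| $U_4(5)$, $L_2(64)$, $S_4(8)$, $L_5(3)$, $L_6(3)$ (here $n\le16$) | orders 52, 65, 65, 121, 121 |
| $L_2(169)$, $S_4(13)$, $L_3(16)$, $L_4(4)$, $S_6(4)$, $O_8^+(4)$ | order 85 |
| $Sz(8)$, $L_3(9)$, $S_6(3)$, $O_7(3)$, $O_8^+(3)$, $G_2(4)$, $Suz$, $Fi_{22}$, $He$, $O_8^-(2)$, $S_8(2)$, $F_4(2)$ | no element of order 35 or 55 [At] |

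If $S=O_{10}^-(2)$, then 13 divides $|K|$, and $3^2{:}8$ gives the forbidden order 104.

*Case $p=19,23$.* By (b), at most one of the four largest primes up to $n$ divides $|K|$. By (Q4)(b), $S$ is ${}^2E_6(2)\ge Fi_{22}\ge2^{10}{:}M_{22}$ or $Fi_{23}\ge2^{11}{\cdot}M_{23}$. Both contain Frobenius groups $11{:}5$ and $2^{10}{:}11$. As 25 and 121 are forbidden, $|K|$ is prime to 55. But $55\notin\omega(S)$, a contradiction. ∎

**Proof of the Theorem for $n\le23$.** We have $S=A_k$ with $p\le k\le n$.

For $n=16,18,19,20,21,22$ take the admissible prime $r=11,11,11,13,13,17$, respectively. The order $7r$ is forbidden if $n=16,22$, and $8r$ is forbidden in the other four cases. So Lemma 8(d), applied to $2^3{:}7$ or $3^2{:}8$, gives $r\nmid|K|$. As $K$ is solvable, Lemma 5(b) gives $G\cong A_n$.

The remaining degrees are $5,7,8,9,11,12,13,14,15,17,23$. Here $n\le p+2$ and $K=Q$. We show that no prime $t$ divides $|K|$.

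*Case $t=2$.* If $n=p$, apply Lemma 4 to $V_2$. If $n=8,9$, then $3^2{:}4$ gives the forbidden order 8. If $n=12,14,15$, then $3^2{:}8$ gives the forbidden order 16.

*Case $t$ odd and $p\le7$.* By Lemma 8(b), $p=7$. If $t=5$, then $3^2{:}4$ gives the forbidden order 20. So $K$ is a 3-group, and $2^2{:}3$ gives the order 9. Hence $n=9$ and $10\in\omega(\bar G)$. This implies that $\bar G$ contains a copy of $\mathrm{Sym}_7$, and $7{:}6$ gives the forbidden order 18.

*Case $t$ odd and $p\ge11$.* Put $l=p-4\in\{7,9,13,19\}$. By Lemma 3, an $l$-cycle has a nonzero fixed space in $V_t$. A Klein four-group on four other points acts on that space, and its involutions cannot all act as $-1$. So an element of order $2l$ fixes a nonzero vector. If $t\nmid l$, then Lemma 2 gives the order $2lt$, of weight $p+t>n$. If $t=l$, then $3^2{:}8$ gives the order $8t$, of weight $p+6>n$.

This leaves $p=13$ and $t=3$. A 7-cycle $x$ has a fixed space $W\ne0$ in $V_3$, and $W$ is an $A_6$-module. If $A_6$ acts trivially, an element of order 28 fixes $W$, and Lemma 2 gives the order 84. Otherwise the subgroup $2^2{:}3$ has an element $y$ of order 3 with $\nu_{xy}=7\nu_y\ne0$ on $W$, and Lemma 2 gives the order 63. Both orders have weight $16>n$.

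Hence $K=1$, and $G$ is $A_k$ or $\mathrm{Sym}_k$. Some odd number has weight $n$, so $k=n$. Finally, $\mathrm{Sym}_n$ has a forbidden order: 4 if $n=5$, 10 if $n=7,8$, and $2m$ with $m$ odd of weight $n-2$ if $n\ge9$. Therefore $G\cong A_n$. ∎
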